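\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{A short proof of the dimension theorem for area varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw a triangulated $n$-gon in the plane so that its boundary has a prescribed
shape and a non-separating contiguous set of triangles is flattened onto a line.
Abrams and Pommersheim proved that the possible areas of the remaining triangles
define an irreducible projective variety of codimension $n-3$. For a square, its
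equation is the \emph{Monsky polynomial}. We give a short proof of their theorem
in full generality, by flattening triangles one after another to produce a chain
of irreducible subvarieties of the required length.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Background}
Monsky showed in 1970 that when a square is cut into triangles of equal area, the
number of triangles is even \cite{monsky}. The areas in a triangulation are
therefore subject to hidden constraints. Following a suggestion of Buhler, Abrams
and Pommersheim \cite{AP} studied these constraints by holding the combinatorics
fixed and letting the vertices move.

\begin{question}\label{q}
How many independent relations hold among the areas of the triangles, as the
vertices move and the boundary keeps its shape?
\end{question}

\begin{example}\label{ex:one}
Join a point $y=(a,b)$ to the corners of the unit square $PQRS$, where $P=(0,0)$
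and $Q=(1,0)$. The areas of $PQy$, $QRy$, $RSy$, $SPy$ have ratios
$$[A_1:A_2:A_3:A_4]=[b:1-a:1-b:a].$$
The closure $V$ of this set of points is the plane $A_1-A_2+A_3-A_4=0$. One can
see that $\dim V\ge2$ without these formulas. Confining $y$ to the line $PQ$ makes
$A_1$ vanish, and putting $y$ at $P$ makes $A_4$ vanish as well. So there are
irreducible varieties $V\supsetneq W\supsetneq V'$.
\end{example}

The main theorem of \cite{AP} answers Question \ref{q} for every triangulated
$n$-gon: the variety of areas has codimension $n-3$. It also allows a collinearity
condition, which is needed for the degree algorithm of that paper. The authors
remark in \cite{AP2} that the condition is what makes the proof delicate.

\subsection{Results}
We prove this theorem, \cite[Theorem 5]{AP}, as Theorem \ref{thm:main} below. The
existence of the Monsky polynomial is Corollary \ref{cor:monsky}. No result of
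\cite{AP} is assumed.

Like the original, our proof inducts by contracting edges. Three changes reduce
the induction to the move in Example \ref{ex:one}.

First, we choose a vertex before choosing an edge. Some interior vertex can be
contracted along \emph{any} of its edges (Lemma \ref{lem:vertex}), so we may take
whichever edge suits the collinearity condition. The original proof needs a
separate argument when there is a subdivided triangle: it cuts the triangulation
in two and glues drawings together to find the fibers of a projection between
area varieties. That argument is no longer needed, and neither is the preliminary
removal of the vertices called mosquitos.

Second, during the induction we require only that the collinear vertices span a
connected graph, and not that they come from contiguous triangles. Contraction
preserves connectedness automatically, so we can do without the ``good edges'' of
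\cite[Definition 8 and Lemma 9]{AP}. Contiguity is used in a single application of
Euler's formula (Lemma \ref{lem:count}), which replaces
\cite[Lemmas 6 and 7]{AP}.

Third, we bound the dimension by a chain of subvarieties, distinguished by which
coordinates vanish on them. We never differentiate the area map.

\subsection{Further remarks}
The definitions, the easy upper bound on the dimension, and the idea of sliding a
vertex along an edge of its link are taken from \cite{AP}. Contraction arguments
of this kind go back to Whiteley's vertex splitting \cite{whiteley}. The device in
Lemma \ref{lem:vertex}, a vertex inside an innermost separating triangle, is
familiar in graph drawing; see Wood's proof of the F\'ary--Wagner theorem
\cite{wood}.

Other proofs are known in special cases. Bulavka, Nevo and Peled \cite{BNP} prove
that a triangulated disk with three boundary vertices is generically area-rigid,
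by applying edge contraction to a rigidity matrix. This is the case $n=3$ with no
condition. Frolov \cite{frolov} proves that a real polygon has finitely many
triangulations with prescribed areas, by sending vertices to infinity and using
the positivity of the areas. His argument yields the theorem for the
combinatorial types of such triangulations. Neither paper treats collinearity
conditions or arbitrary boundary shapes, and we know of no earlier proof of the
full theorem other than that of \cite{AP}.

\section{Triangulations and conditions}

Throughout, $T$ is an oriented finite simplicial complex homeomorphic to a disk.
For topological arguments we regard it as embedded in the real plane. Its boundary
vertices $P_1,\ldots,P_n$, in cyclic order, are its \emph{corners}, and it has $k$
other vertices, called \emph{interior}. By Euler's formula,
\begin{equation}\label{euler}
T \text{ has } 2k+n-2 \text{ triangles.}
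\end{equation}

Let $C$ be a set of vertices containing at most two corners. A triangle is
\emph{dead} if all its vertices lie in $C$, and \emph{live} otherwise. A
\emph{mosquito} is a vertex of $C$ with no neighbor outside $C$. Mosquitos are
interior vertices, since each corner is adjacent to two others. We write
$$m=\text{the number of mosquitos},\qquad e=\max(|C|-2,\,0).$$
The set $C$ is \emph{non-separating} if every vertex outside $C$ can be joined to
a corner by an edge path, possibly of length zero, that avoids $C$.

\begin{defn}[Condition]
A set of triangles is \emph{contiguous} if one can pass from any member to any
other through members of the set, crossing a common edge at each step. The set $C$
is a \emph{condition} if it is empty or is the vertex set of a contiguous set of
triangles. In that case $\T=(T,C)$ is called a \emph{triangulation}.
\end{defn}

The induction will take place in a larger class, which contains all non-separating
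conditions.

\begin{defn}[Admissible set]
A set $C$ of vertices is \emph{admissible} if it contains at most two corners, is
non-separating, and is empty or spans a connected subgraph of $T$.
\end{defn}

\section{The space of drawings}

Fix an \emph{$n$-gon shape}, that is, points $z_1,\ldots,z_n\in\CC^2$ with no three
on a line. Let $C$ be a set of vertices containing at most two corners. A
\emph{drawing} of $(T,C)$ is a map $\rho$ from the vertices of $T$ to $\CC^2$ such
that
\begin{itemize}
\item $\rho(C)$ lies on a line, and
\item there is an affine map $\phi$ of $\CC^2$, possibly singular, with
$\rho(P_i)=\phi(z_i)$ for all $i$.
\end{itemize}
Let $X=X(T,C)$ be the set of drawings.

\begin{lem}\label{lem:X}
The space $X$ is an irreducible variety of dimension $2k+6-e$. It contains a
drawing in which three distinct vertices are collinear only if all three belong
to $C$.
\end{lem}

\begin{proof}
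Select three corners, including those in $C$. A drawing is determined by its
values at these corners and at the interior vertices, and the only restriction on
these $k+3$ values is that $\rho(C)$ be collinear. For $|C|\le2$ this is no
restriction. For $c\ge3$, the closed set of collinear $c$-tuples is irreducible,
being the image of $(p,q,s_1,\ldots,s_c)\mapsto(p+s_iq)_i$ with $p,q\in\CC^2$ and
$s_i\in\CC$. Its dimension is $4+(c-2)$, as one sees on the open set where the
first two points differ. This proves the first claim.

For the second, put each $P_i$ at $z_i$, and take a line $\ell$ through the
corners in $C$ and no other corner. Place the interior vertices one at a time, on
$\ell$ if they are in $C$ and off $\ell$ otherwise. At each step avoid the points
already used, and every line other than $\ell$ through two of them.
\end{proof}

\section{The dimension of the area variety}

An oriented triangle with vertices $p,q,r\in\CC^2$ has area
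$\frac12\det(q-p,\,r-p)$. Let $Y$ be the projective space with a coordinate
$A_\Delta$ for each live triangle $\Delta$. The \emph{area map}
$$f:X\dashrightarrow Y,\qquad f(\rho)=[\cdots:\Area\rho(\Delta):\cdots],$$
is defined wherever some live triangle has nonzero area. The \emph{area variety}
$V=V(T,C)$ is the closure of its image. By Lemma \ref{lem:X}, $V$ is nonempty and
irreducible, and no coordinate $A_\Delta$ vanishes identically on it.

\begin{thm}[Abrams--Pommersheim]\label{thm:main}
Let $(T,C)$ be a triangulation with $n$ corners and $m$ mosquitos, where $C$ is
non-separating. For every $n$-gon shape,
\begin{enumerate}
\item[(a)] $\dim V=\dim X-m-6$;
\item[(b)] $V$ has codimension $n-3$ in $Y$.
\end{enumerate}
\end{thm}

We use two basic facts about dimension \cite[Chapter 1, \S6]{shaf}. A proper closed
subset of an irreducible variety has smaller dimension, and the general fiber of a
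dominant map of irreducible varieties has dimension equal to the difference of
their dimensions. We also need two lemmas about plane graphs.

\begin{lem}\label{lem:count}
If $C$ is a non-separating condition, there are exactly $e+m$ dead triangles.
\end{lem}

\begin{proof}
We may assume $C\ne\emptyset$. The graph spanned by $C$ is $2$-connected, because
it has a spanning subgraph built by attaching triangles along edges. Every face of
a $2$-connected plane graph is bounded by a cycle \cite[\S4.2]{diestel}. Let $D$ be
the closed disk inside the cycle that bounds the outer face. Then $D$ contains
$C$. It contains no other vertex, since such a vertex would be cut off from the
corners by $\partial D$. Hence the triangles of $D$ are exactly the dead
triangles, and so its interior vertices are exactly the mosquitos. By
\eqref{euler}, $D$ has $2m+(|C|-m)-2=e+m$ triangles.
\end{proof}

The neighbors of an interior vertex $y$ form a cycle around it, its \emph{link}. A
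\emph{chord} of the link is an edge of $T$ joining two non-consecutive vertices of
this cycle.

\begin{lem}\label{lem:vertex}
If $k>0$, there is an interior vertex whose link has no chord.
\end{lem}

\begin{proof}
If $ab$ is a chord of the link of $y$, then the $3$-cycle $yab$ has neighbors of
$y$ on both sides, so it encloses a vertex. Thus if no $3$-cycle encloses a vertex,
any interior vertex will do. Otherwise let $\gamma$ be an innermost $3$-cycle that
encloses a vertex, and let $y$ be strictly inside $\gamma$. A chord $ab$ of the
link of $y$ lies on or inside $\gamma$, since its ends do and any two vertices of
$\gamma$ are already joined in $\gamma$. The cycle $yab$ would then contradict the
choice of $\gamma$.
\end{proof}

We can now carry out the argument of Example \ref{ex:one} in general.

\begin{prop}\label{prop:dim}
If $C$ is admissible, then $V$ has dimension $d=2k-e-m$.
\end{prop}

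\begin{proof}
Take a drawing in the domain of $f$ whose corners are not collinear. Sliding the
mosquitos along a line containing $\rho(C)$, and then applying an invertible affine
map, gives an $(m+6)$-parameter family of distinct drawings in one fiber of $f$.
Hence $\dim V\le\dim X-m-6=d$.

We prove $\dim V\ge d$ by induction on $k$. If $|C|\le2$, then $e=m=0$, and
replacing $C$ by the empty set changes neither $V$ nor $d$. In particular $d=0$
when $k=0$. So assume that $k>0$, and that $C$ is empty or has at least three
elements.

Let $y$ be an interior vertex whose link has no chord. Choose consecutive vertices
$w,x,z$ of the link as follows.
\begin{enumerate}
\item[(i)] If $y$ is a mosquito, choose them arbitrarily.
\item[(ii)] If $y\in C$ is not a mosquito, take $x\in C$ and $z\notin C$. This is
possible because $y$ has a neighbor outside $C$ and, $C$ being connected, a
neighbor in $C$.
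\item[(iii)] If $y\notin C$, take $x\notin C$. This is possible because $C$ is
non-separating.
\end{enumerate}
In every case, $x\in C$ if and only if $y\in C$.

Contract $y$ to $x$: delete $y$ and fill the hole with the fan of triangles at $x$
(see Figure \ref{fig:chain}). The diagonals of the fan are new edges, since the
link has no chord. If the fan is a single triangle, that triangle is also new,
since a disk cannot contain the boundary of a tetrahedron. The result is thus a
simplicial disk $T'$ with the same boundary as $T$. Put $C'=C\setminus\{y\}$, and
use primes for everything associated with $(T',C')$.

The contraction fixes the corners, sends paths to walks, and maps $C$ onto $C'$
and the complement of $C$ onto the complement of $C'$. It follows that $C'$ is
admissible, and that each of its mosquitos is a mosquito of $C$ other than $y$.
Moreover $k'=k-1$, while $e'=e-1$ if $y\in C$ and $e'=e$ otherwise. By induction,
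\begin{equation}\label{drop}
\dim V'\ \ge\ 2k'-e'-m'\ \ge\
\begin{cases}
d & \text{in case (i),}\\
d-1 & \text{in case (ii),}\\
d-2 & \text{in case (iii).}
\end{cases}
\end{equation}

The live triangles of $T'$ correspond to the live triangles of $T$ that do not
contain the edge $xy$. So we may identify $Y'$ with the subspace of $Y$ on which
the live triangles containing $xy$ have coordinate zero. Any drawing of $(T',C')$
becomes a drawing of $(T,C)$, with the same image under the area map, when $y$ is
placed on top of $x$. Hence $V'\subseteq V$, which settles case (i).

In case (ii) the triangle $xyz$ is live. Its coordinate vanishes on $V'$ but not on
$V$, so $\dim V\ge\dim V'+1\ge d$.

In case (iii) both $wxy$ and $xyz$ are live. Given $(\rho,s)\in X'\times\CC$, extend
$\rho$ to a drawing of $(T,C)$ by setting
$$\rho(y)=(1-s)\rho(x)+s\rho(z).$$
Let $W$ be the closure of the image of this family under $f$. Then $W$ is
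irreducible, and $V'\subseteq W\subseteq V$. In these drawings
$$\Area\rho(xyz)=0,\qquad \Area\rho(wxy)=s\cdot\Area\rho(wxz).$$
The first equation shows that $W\ne V$. Since $x\notin C'$, Lemma \ref{lem:X} gives
a $\rho\in X'$ with $\Area\rho(wxz)\ne0$, so the second shows that $W\ne V'$.
Therefore $\dim V\ge\dim V'+2\ge d$ by \eqref{drop}.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\foreach \dx/\px/\py in {0/0/1.2, 4.6/0.7/0.4, 9.2/0/0}
{
\begin{scope}[shift={(\dx,0)}]
\draw (0,0) -- (1.4,0.8) -- (0.9,2.2) -- (-0.9,2.2) -- (-1.4,0.8) -- cycle;
\draw (0,0) -- (\px,\py) -- (1.4,0.8);
\draw (0.9,2.2) -- (\px,\py) -- (-0.9,2.2);
\draw (\px,\py) -- (-1.4,0.8);
\fill (\px,\py) circle (1.8pt);
\draw (1.4,0.8) node[right]{$z$};
\draw (-1.4,0.8) node[left]{$w$};
\end{scope}
}
\draw (0,0) node[below]{$x$};
\draw (0,1.3) node[above]{$y$};
\draw (4.6,0) node[below]{$x$};
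\draw (5.3,0.4) node[below right]{$y$};
\draw (9.2,0) node[below]{$x=y$};
\draw (0,-1) node{$V$};
\draw (2.3,-1) node{$\supsetneq$};
\draw (4.6,-1) node{$W$};
\draw (6.9,-1) node{$\supsetneq$};
\draw (9.2,-1) node{$V'$};
\end{tikzpicture}
\caption{Case (iii). Moving $y$ onto the line $xz$ flattens $xyz$, and moving it
on to $x$ flattens $wxy$. The picture on the right is the fan in $T'$.}
\label{fig:chain}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A non-separating condition is admissible, so $\dim V=2k-e-m$ by Proposition
\ref{prop:dim}. With Lemma \ref{lem:X} this gives (a). By \eqref{euler} and Lemma
\ref{lem:count},
$$\dim Y=(2k+n-2)-(e+m)-1=\dim V+n-3,$$
which is (b).
\end{proof}

\begin{remark}
We have proved (a) for every admissible set, but (b) does require contiguity. In
Example \ref{ex:one} the set $C=\{P,y,R\}$ is admissible and has no dead triangles.
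Its area variety is a line, of codimension $2$.
\end{remark}

\section{Quadrilaterals and the Monsky polynomial}

When $n=4$, the theorem says that the areas obey exactly one relation.

\begin{cor}\label{cor:monsky}
Let $\T=(T,C)$ be a triangulation with four corners and with $C$ non-separating.
For every $4$-gon shape there is an irreducible homogeneous polynomial, unique up
to a scalar, whose zero set is $V$. If the shape is a square, this polynomial can
be taken to have coprime integer coefficients, and it is then unique up to sign.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $V$ is an irreducible hypersurface in $Y$, which gives
the first assertion. For a square, the parameterization of $X$ in the proof of
Lemma \ref{lem:X} has rational coefficients. The forms of a given degree that
vanish on $V$ are therefore the solutions of a rational linear system. So the
equation of $V$ can be chosen rational, and then rescaled as required.
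\end{proof}

The polynomial obtained for the square is the Monsky polynomial $p(\T)$ of
\cite{AP}.

\begin{remark}
The statement of \cite[Corollary 10]{AP} leaves the non-separating hypothesis
implicit, but it cannot be dropped. Suppose, as in \cite[Figure 5]{AP}, that an
interior vertex $v\notin C$ has all its neighbors in $C$, and that $C\cup\{v\}$ is a
non-separating condition. The areas around $v$ sum to zero, and the other areas
satisfy the relation for $(T,C\cup\{v\})$. These two relations involve disjoint sets
of variables, so $V$ has codimension at least $2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AP}
A.~Abrams and J.~Pommersheim,
\emph{Spaces of polygonal triangulations and Monsky polynomials},
Discrete Comput.\ Geom.\ \textbf{51} (2014), 132--160.
Numbering follows arXiv:2506.23444.

\bibitem{AP2}
A.~Abrams and J.~Pommersheim,
\emph{An illustrated encyclopedia of area relations}, arXiv:2105.00563.

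\bibitem{BNP}
D.~Bulavka, E.~Nevo and Y.~Peled,
\emph{Volume rigidity and algebraic shifting}, arXiv:2211.00574.

\bibitem{diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{frolov}
I.~Frolov, \emph{On triangulations with fixed areas}, arXiv:2311.05775.

\bibitem{monsky}
P.~Monsky, \emph{On dividing a square into triangles},
Amer.\ Math.\ Monthly \textbf{77} (1970), 161--164.

\bibitem{shaf}
I.~R.~Shafarevich, \emph{Basic Algebraic Geometry 1}, 3rd ed., Springer, 2013.

\bibitem{whiteley}
W.~Whiteley, \emph{Vertex splitting in isostatic frameworks},
Structural Topology \textbf{16} (1990), 23--30.

\bibitem{wood}
D.~R.~Wood, \emph{A simple proof of the F\'ary--Wagner theorem}, arXiv:cs/0505047.

\end{thebibliography}

\end{document}
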